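\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\teich}{\mathrm{Teich}}
\newcommand{\belf}{\mathrm{bel}(f)}
\newcommand{\Belf}{\mathrm{Bel}(f)}
\newcommand{\qc}{\mathrm{QC}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\res}{res}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{theoA}{Theorem A}

\title{A short proof of the summability bound for finite type maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg bounded the dimension of the Teichm\"uller space of a finite type map by the number
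of singular values that are neither preperiodic nor summable, under an approximation
hypothesis on the summable orbits. We give a short proof of this bound that uses no
deformation spaces, no classification of Fatou components and no approximation theory.
The proof also shows that the approximation hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction and statement of the main theorem}

Let $X$ be a compact Riemann surface with a Hermitian metric, and let $W\subset X$ be a
non-empty open set. The following class of maps is due to Epstein \cite{Eps}. It contains the
rational maps and the meromorphic functions with finitely many singular values.

\begin{defi}
A holomorphic map $f:W\to X$ is of \emph{finite type} if it is nowhere locally constant, has no
removable isolated singularity, and is a covering over the complement of a finite set. The
smallest such set $S(f)$ is the set of \emph{singular values}. The map is \emph{exceptional} if
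it is an automorphism of $X$, an endomorphism of a torus, or a flexible Latt\`es map.
\end{defi}

The orbit of a point $x$ consists of those points $f^n(x)$, $n\geq0$, that are defined. It is
finite when $x$ is periodic or preperiodic, and also when it leaves $W$.

Let $\belf$ be the Banach space of bounded Beltrami differentials on $X$ that are $f$-invariant
on $W$ and vanish outside $W$, and let $\Belf$ be its open unit ball. Let $\qc_0(f)$ be the group
of homeomorphisms of $X$ that are joined to the identity by a uniformly quasiconformal isotopy
commuting with $f$. The Teichm\"uller space $\teich(f)$ is the quotient of $\Belf$ by the
relation $\nu\sim H^*\nu$, $H\in\qc_0(f)$. We take two facts from the general theory.
\begin{itemize}
\item[(E1)] $\teich(f)$ is a finite-dimensional complex manifold, and the projection
$\Pi:\Belf\to\teich(f)$ is a holomorphic submersion (\cite{Eps}; see also \cite{MS}).
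\item[(E2)] If $f$ is not exceptional, it has infinitely many periodic points
(\cite{Eps}; see also \cite[Theorem 2.2]{MR}).
\end{itemize}
The first fact is what gives a meaning to $\dim\teich(f)$. We assume no description of the
tangent space of $\teich(f)$.

\begin{defi}
A point $x$ is \emph{summable} if its orbit stays in $W$ and
$\sum_{n\geq0}\|Df^n(x)\|^{-1}<\infty$. A compact set $K\subset X$ is a \emph{$C$-compact} if the
functions holomorphic near $K$ are dense in $C(K)$. We count singular values as follows:
\begin{itemize}
\item $p^*(f)$ is the number of those with a finite orbit, and $p(f)\leq p^*(f)$ is the number
of those that are periodic or preperiodic;
\item $s^*(f)$ is the number of summable ones with an infinite orbit, and $s(f)\leq s^*(f)$ is
the number of these whose $\omega$-limit set is a $C$-compact.
\end{itemize}
\end{defi}

A summable singular value is expected to remove one parameter of deformation. Results of this
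kind were obtained by Levin \cite{Lev02,Lev11}, Makienko \cite{Mak} and Avila \cite{Avi} for
polynomials and rational maps, and by Dom\'inguez, Makienko and Sienra \cite{DMS} and by
Urba\'nski and Zdunik \cite{UZ} for some entire maps. For all non-exceptional finite type maps,
Astorg \cite[Theorem A]{Ast22} gave the bound $\dim\teich(f)\leq\card S(f)-p(f)-s(f)$. We prove it
in the following stronger form.

\begin{theoA}
Let $f:W\to X$ be a non-exceptional finite type map, with $W\subset X$. Then
\[
\dim\teich(f)\;\leq\;\card S(f)-p^*(f)-s^*(f)\;\leq\;\card S(f)-p(f)-s(f).
\]
\end{theoA}

For instance, a non-exceptional rational map of degree $d$ with a summable critical value has
$\dim\teich(f)<2d-2$. It is therefore not structurally stable, even if that critical value has a
dense orbit. To our knowledge this was known only under additional hypotheses; see \cite{CM26}
for a recent account.

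We keep the strategy of \cite{Lev02,Mak,Ast22}. Each summable orbit gives an integrable quadratic
differential with poles along that orbit, and the main task is to show that no non-zero
combination $q$ of these differentials satisfies $f_*q=q$. In \cite{Ast22}, the differential $q$
is studied on the Fatou set, using the classification of Fatou components and harmonic measure on
rotation annuli, and then on the $\omega$-limit sets, using the $C$-compact hypothesis. Herman
rings are the delicate case. Levin \cite{Lev20} regards this case as not covered by the earlier
papers, and treats it for rational maps under a further approximation hypothesis.

Our argument does not distinguish between the Fatou set and the Julia set. We ask instead whether
$f$ is almost everywhere injective on the set where $q\neq0$. If it is, a local computation shows
that every pole of $q$ is the image of another pole, which is impossible along finitely many
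infinite forward orbits. If it is not, the ergodic theorem provides many univalent inverse
branches, and these force $q$ to be meromorphic. The second step adapts the counting of inverse
branches in \cite{Lyu,BD}, and is in the spirit of Ledrappier's work \cite{Led} on absolutely
continuous invariant measures.

\subsection*{Outline}
Section \ref{sec:def} reduces the problem to linear algebra. It replaces the deformation spaces
and the immersion theorem used in \cite{Ast22}. Section \ref{sec:atomic} constructs the
differentials attached to summable orbits, and Section \ref{sec:rigid} shows that none of their
non-zero combinations is invariant. Section \ref{sec:proof} counts dimensions.

\section{Trivial deformations}\label{sec:def}

From now on $f$ is non-exceptional and $S=S(f)$. Let $A$ be the union of the finite singular
orbits and of three periodic cycles, which exist by (E2). Let $B=A\cup S$. Then
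\[
\card A\geq3,\qquad f(A\cap W)\subset A,\qquad \card(B\setminus A)=\card S-p^*(f).
\]
For a finite set $F\subset X$, let $Q(F)$ be the space of integrable quadratic differentials that
are holomorphic outside $F$. These are the meromorphic differentials with at most simple poles,
all in $F$. By Riemann--Roch, adding a point to a set $F\supset A$ increases $\dim Q(F)$ by one.

The pushforward of an integrable quadratic differential $q$ on $X$ is $f_*q=\sum_\gamma\gamma^*q$,
where $\gamma$ runs over the local inverse branches of $f$ on $X\setminus S$. The series converges
absolutely in $L^1$. We have $f_*Q(F)\subset Q(S\cup f(F\cap W))$, and a change of variables gives
\begin{equation}\label{eq:dual}
\int_X f_*q\cdot\mu=\int_X q\cdot\mu\qquad\text{for all }\mu\in\belf .
\end{equation}
We write $\nabla_f=\id-f_*$.

We will use the following classical result (see \cite{AW} and \cite[Chapter 6]{GL}).

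\begin{theo}[Ahlfors--Weill]\label{th:AW}
Let $\mu$ be a Beltrami differential on a hyperbolic Riemann surface $U$, with
$\|\mu\|_\infty\leq1$, that annihilates the integrable holomorphic quadratic differentials on $U$.
Lift $\mu$ to the unit disk $\D$. For $0\leq t\leq\frac12$ there are a Beltrami form $\nu_t$ on
$\D$ and a quasiconformal homeomorphism $H_t$ of $\D$, equal to the identity on $\partial\D$, such
that
\[
H_t^*\nu_t=t\mu,\qquad \|\nu_t\|_\infty\leq3t^2,\qquad H_0=\id .
\]
They depend continuously on $t$, and they are determined by the lift of $\mu$ in a way that
commutes with the automorphisms of $\D$.
\end{theo}

Here $\nu_t$ is the harmonic representative of the Teichm\"uller class of $t\mu$. The estimate is
the Schwarz lemma applied to the Bers embedding of $t\mu$, which has norm at most $6$ and vanishes
to second order at $t=0$.

The next proposition is the only part of the immersion theorem of \cite{Ast17,Ast22} that we need.
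We prove it directly, with standard tools from \cite{Ahl,EM,MS}.

\begin{prop}\label{prop:trivial}
If $\mu\in\belf$ annihilates $Q(B)$, then $D\Pi(0)\mu=0$.
\end{prop}

\begin{proof}
We may assume $\|\mu\|_\infty\leq1$. By Serre duality, $\mu=\dbar\xi$ for a continuous vector field
$\xi$ on $X$ that vanishes on $B$. Locally, $\xi$ is a holomorphic function plus the Cauchy
transform of a bounded function. So $\xi$ is in $W^{1,2}$ and has modulus of continuity
$O(r\log\frac1r)$. Let $\Omega=\{\xi\neq0\}$. Then $\mu=0$ almost everywhere outside $\Omega$.

\smallskip
\emph{The set $\Omega$ is invariant.} If $\phi\in Q(B\cup\{x\})$ has a pole at $x$, then by Stokes'
theorem $\int\phi\cdot\mu=0$ if and only if $\xi(x)=0$. Given $y\notin A$, choose
$\phi\in Q(A\cup\{y\})$ with a pole at $y$. If $y\notin W$ or $f(y)\in B$, then $f_*\phi\in Q(B)$,
so \eqref{eq:dual} gives $\xi(y)=0$. Otherwise $f_*\phi\in Q(B\cup\{f(y)\})$ has a pole at $f(y)$,
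so \eqref{eq:dual} shows that $\xi(y)=0$ if and only if $\xi(f(y))=0$. For $y\in A\cap W$, both
vanish. Hence $\Omega\subset W\setminus B$ and $f^{-1}(\Omega)=\Omega$. In particular
$f:\Omega\to\Omega$ is a covering, and the components of $\Omega$ are hyperbolic.

\smallskip
\emph{Theorem \ref{th:AW} applies on each component.} Scale the metric so that $X$ has diameter
less than $\frac12$, and let $d$ be the distance to $X\setminus\Omega$. Then
$|\xi|\leq Cd\log\frac1d$ on $\Omega$. Following Ahlfors, put
$\chi_n=\chi(\frac1n\log\log\frac1d)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$. Then $\chi_n$ has compact support in $\Omega$, tends to $1$ boundedly, and
$|\xi|\,|\dbar\chi_n|\leq C'/n$. For $\phi$ holomorphic and integrable on $\Omega$,
\[
0=\int_\Omega\phi\cdot\dbar(\chi_n\xi)=\int_\Omega\chi_n\,\phi\cdot\mu+O(1/n),
\qquad\text{so}\qquad \int_\Omega\phi\cdot\mu=0 .
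\]

\smallskip
\emph{Conclusion.} Deck transformations and lifts of $f$ are automorphisms of $\D$ that respect
the lifts of $\mu$. So the objects given by Theorem \ref{th:AW} descend to an $f$-invariant form
$\nu_t$ on $\Omega$ and a homeomorphism $H_t$ of $\Omega$ commuting with $f$. Extend $\nu_t$ by $0$
and $H_t$ by the identity to $X$.

The lifts of the $H_t$ are uniformly quasiconformal and fix $\partial\D$, so they move points a
uniformly bounded hyperbolic distance. For $x\notin\Omega$, the same bound holds in the hyperbolic
metric of $X\setminus(A\cup\{x\})$, by the Schwarz lemma. Hence $H_t(z)\to x$ as $z\to x$,
uniformly in $t$, and $(H_t)$ is an isotopy of $X$ commuting with $f$. By Rickman's lemma
\cite{Ric}, a homeomorphism that is the identity on a closed set and $K$-quasiconformal outside it
is $K$-quasiconformal, with dilatation zero almost everywhere on that set. Thus $H_t\in\qc_0(f)$
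and $H_t^*\nu_t=t\mu$ on $X$. Therefore $\Pi(t\mu)=\Pi(\nu_t)$ with $\|\nu_t\|_\infty\leq3t^2$,
which gives $D\Pi(0)\mu=0$.
\end{proof}

\section{Atomic quadratic differentials}\label{sec:atomic}

\begin{defi}
An integrable quadratic differential $q$ on an open subset of $X$ is \emph{atomic} if, in every
chart, $q=g\,dz^2$ with $\partial g/\partial\bar z=\pi\sum_x a_x\delta_x$ as distributions, where
$\sum|a_x|$ is locally finite. We call $x$ a \emph{pole} of $q$ if $a_x\neq0$. The covector
$\res_xq=a_x\,dz\in T_x^*X$ does not depend on the chart.
\end{defi}

The poles of $q$ may be dense. If there are only finitely many, then $q$ is meromorphic by Weyl's
lemma. In general, the case $\alpha=0$ of the next lemma says that near a pole, $q$ behaves on
average like a meromorphic differential. We write $\D^*=\D\setminus\{0\}$. Integrals over
$\{|z|<r\}$ are taken with respect to area.

\begin{lem}\label{lem:local}
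Let $g\in L^1(\D)$ and $0\leq\alpha<1$. Suppose that $\partial g/\partial\bar z=\pi\sigma$ on
$\D^*$, where $\sigma$ is a measure on $\D^*$ with $\int|w|^{-\alpha}\,d|\sigma|(w)<\infty$. Then
there is $a\in\C$ such that $\partial g/\partial\bar z=\pi(\sigma+a\delta_0)$ on $\D$ and
\[
\int_{|z|<r}\Bigl|g(z)-\frac az\Bigr|=o(r^{1+\alpha})\qquad\text{as }r\to0 .
\]
\end{lem}

\begin{proof}
Let $g_1(z)=\int\frac{d\sigma(w)}{z-w}$. The function $g-g_1$ is holomorphic and integrable on
$\D^*$, so it equals $a/z+O(1)$ near $0$. The bounded term contributes $O(r^2)$. To estimate
$g_1$, note that
\[
\frac1{r^{1+\alpha}}\int_{|z|<r}\frac1{|z-w|}\;\leq\;\frac{4\pi\,r^{1-\alpha}}{\max(r,|w|)}
\;\leq\;\frac{4\pi}{|w|^{\alpha}} .
\]
The middle term tends to $0$ with $r$ for each $w\neq0$. Integrate against $|\sigma|$ and apply
dominated convergence.
\end{proof}

\begin{lem}\label{lem:push}
Let $F:U'\to U$ be a holomorphic covering between open subsets of $X$. Let $q$ be atomic on $U'$,
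with $\sum_y\|\res_yq\|/\|DF(y)\|<\infty$. Then $F_*q$ is atomic on $U$, and
\[
\res_xF_*q=\sum_{F(y)=x}\res_yq\circ DF(y)^{-1}.
\]
\end{lem}

\begin{proof}
On a small disk in $U$, the series $\sum_\gamma\gamma^*q$ converges in $L^1$, and the series of
its $\dbar$-derivatives converges in total variation.
\end{proof}

Let $\Sigma$ be the set of summable singular values with an infinite orbit, so that
$\card\Sigma=s^*(f)$. Their orbits avoid $A$ and the critical points. For each $v\in\Sigma$, fix a
unit covector $\omega_v\in T_v^*X$.

\begin{lem}\label{lem:qv}
For $v\in\Sigma$, there is an atomic differential $q_v$ on $X$ whose poles outside $A$ are the
points $f^k(v)$, $k\geq0$, with residues $\omega_v\circ Df^k(v)^{-1}$.
\end{lem}

\begin{proof}
By summability, these covectors define a finite atomic measure acting on continuous vector fields.
No non-zero holomorphic vector field vanishes on $A$. So we can add atoms on $A$ to obtain a
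measure that annihilates all holomorphic vector fields. By Serre duality, this measure is the
$\dbar$-derivative of a quadratic differential with distribution coefficients. Locally that
differential is a holomorphic function plus the Cauchy transform of a finite measure, so it is
integrable.
\end{proof}

Define
\[
E=Q(A)+\sum_{v\in\Sigma}\C\,q_v .
\]
If $q\in E$, the poles of $q$ outside $A$ lie on the orbits of $\Sigma$. Summing over these poles,
the chain rule gives, for a constant $C=C(q)$,
\begin{equation}\label{eq:eps}
\varepsilon_n(q):=\sum_{y\notin A}\frac{\|\res_yq\|}{\|Df^n(y)\|}
\;\leq\;C\sum_{v\in\Sigma}\,\sum_{k\geq n}\|Df^k(v)\|^{-1}\;\xrightarrow[n\to\infty]{}\;0 .
\end{equation}

\begin{lem}\label{lem:E}
We have $\dim E=\dim Q(A)+s^*(f)$ and $\nabla_fE\subset Q(B)$.
\end{lem}

\begin{proof}
Let $q=q_0+\sum c_vq_v$ with $q_0\in Q(A)$. Suppose that the $c_v$ are not all zero. No point of
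$\Sigma$ is periodic, so among the $v$ with $c_v\neq0$ there is one that is not on the orbit of
another. It is a pole of $q$ outside $A$. This gives the dimension.

The set $f^{-1}(X\setminus B)$ avoids $A$, so by \eqref{eq:eps} we may apply Lemma \ref{lem:push}
to $f$ over $X\setminus B$. The pushforward shifts the residues of each $q_v$ one step along the
orbit of $v\in B$. Hence $f_*q$ and $q$ have the same residues outside $B$. So $\nabla_fq$ is
holomorphic outside $B$, and it is integrable.
\end{proof}

\section{Thurston rigidity with infinitely many poles}\label{sec:rigid}

\begin{theo}\label{th:rigid}
If $q\in E$ and $f_*q=q$, then $q=0$.
\end{theo}

Throughout this section we suppose, for a contradiction, that $q\in E$ satisfies $f_*q=q$ and that
$m=|q|$ is a probability measure. We start from Thurston's observation \cite{DH} that equality must
hold in
\[
1=\int_X\Bigl|\sum_\gamma\gamma^*q\Bigr|\leq\int_X\sum_\gamma|\gamma^*q|=m(W)\leq1 .
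\]
So $m(W)=1$, the measure $m$ is $f$-invariant, and almost everywhere each term $\gamma^*q$ is a
non-negative multiple of the sum $q$. In other words, there is a measurable function
$\rho:W\to[0,1]$, vanishing exactly where $q$ does, such that
\begin{equation}\label{eq:rho}
q=\rho\,f^*q\quad\text{a.e.\ on }W,\qquad\quad
\sum_{f(y)=x}\rho(y)=1\quad\text{for $m$-a.e.\ }x .
\end{equation}
We show that $q$ is meromorphic, first when $\rho=1$ $m$-almost everywhere and then in the
opposite case.

\begin{prop}\label{prop:inj}
If $\rho=1$ $m$-almost everywhere, then $q$ has no pole outside $A$.
\end{prop}

\begin{proof}
By \eqref{eq:rho}, almost every point has at most one preimage at which $q\neq0$.

Suppose that $q$ has a pole outside $A$. This pole is not periodic. Its iterated preimages lie
outside $A$, and only finitely many of them lie on the orbits of $\Sigma$. So there is a pole
$x\notin A$ such that no point of $f^{-1}(x)$ is a pole. Take a coordinate $z$ centered at $x$
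whose range contains $\overline\D$, and such that $\D^*$ avoids $B$. Write $q=g\,dz^2$ and
$\res_xq=a\,dz$, with $a\neq0$.

For each component $T$ of $f^{-1}(\D^*)$, write $f_*(\one_Tq)=g_T\,dz^2$. By Lemma \ref{lem:push}
and \eqref{eq:eps}, we have $\partial g_T/\partial\bar z=\pi\sigma_T$ on $\D^*$, where the measures
$\sigma_T$ have summable total variations. Lemma \ref{lem:local} gives numbers $a_T$ such that
$\partial g_T/\partial\bar z=\pi(\sigma_T+a_T\delta_0)$ on $\D$ and
\begin{equation}\label{eq:gT}
\int_{|z|<r}|g_T-a_T/z|=o(r).
\end{equation}
Since $\sum_Tg_T=g$ in $L^1(\D)$, we get $\sum_Ta_T=a$. Fix $T$ with $a_T\neq0$.

Suppose that the covering $f:T\to\D^*$ has degree one. Its inverse $\gamma$ is injective, so it
extends to a univalent map $\D\to X$. The point $\gamma(0)$ lies in $W$, because $f$ has no
removable singularity. Since $\gamma^*q=g_T\,dz^2$, this point is a pole of $q$ in $f^{-1}(x)$,
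contrary to the choice of $x$.

So $T$ is a covering of $\D^*$ of finite degree $k\geq2$, or it is the universal covering, in which
case we put $k=2$. In both cases $z\circ f$ has a holomorphic $k$-th root $\psi$ on $T$. Put
$\alpha=1/k$, so that $|\psi|=|z\circ f|^\alpha$, and write
$f_*(\psi\one_Tq)=\tilde g\,dz^2$. By Lemma \ref{lem:push} and \eqref{eq:eps}, we have
$\partial\tilde g/\partial\bar z=\pi\tilde\sigma$ on $\D^*$, with
$\int|w|^{-\alpha}d|\tilde\sigma|(w)<\infty$. By Lemma \ref{lem:local}, there is $b\in\C$ with
\[
\int_{|z|<r}|\tilde g|=2\pi|b|\,r+o(r^{1+\alpha}).
\]
On the other hand, at almost every point the sums defining $g_T$ and $\tilde g$ have at most one
non-zero term. Hence $|\tilde g|=|z|^\alpha|g_T|$, and \eqref{eq:gT} gives
\[
\int_{|z|<r}|\tilde g|=\frac{2\pi|a_T|}{1+\alpha}\,r^{1+\alpha}+o(r^{1+\alpha}).
\]
Since $a_T\neq0$ and $\alpha>0$, these two estimates are incompatible for every value of $b$.
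\end{proof}

\begin{prop}\label{prop:noninj}
If $\rho<1$ on a set of positive $m$-measure, then $q$ has finitely many poles.
\end{prop}

\begin{proof}
Let $\rho_n=\prod_{k=0}^{n-1}\rho\circ f^k$, so that $q=\rho_n\,(f^n)^*q$ on the domain of $f^n$.
Consider the natural extension of $(f,m)$. This is a stationary random sequence $(x_n)_{n\geq0}$
with $f(x_{n+1})=x_n$, in which each $x_n$ has law $m$. By Birkhoff's theorem, the averages
$\frac1n\sum_{k=1}^n(1-\rho(x_k))$ converge almost surely, and the limit has expectation
$\int(1-\rho)\,dm>0$. Since $\rho\leq e^{-(1-\rho)}$, there are $\theta<1$ and $N\geq1$ such that
the event
\[
G=\{\rho_n(x_n)\leq\theta^n\text{ for all }n\geq N\}
\]
has positive probability. Increasing $N$ can only enlarge $G$, so we may assume that
\[
\delta:=\prob(G)-\card S\cdot\sum_{n\geq N}\theta^n>0 .
\]
Let $F$ be the finite set formed by $A$ and the points $f^k(v)$ with $v\in S$ and $0\leq k<N$. Fix
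$x\notin F$. We will show that $x$ is not a pole. By cutting $X$ along a finite graph that contains
$F$ and avoids $x$, we obtain a simply connected domain $D\subset X\setminus F$ of full measure
that contains $x$.

\smallskip
\emph{Univalent branches carry a definite mass.} Let $D_0=D$. Given $D_n$, let $Y_n$ be the union
of the components of $D_n$ that meet $S$, and let $D_{n+1}=f^{-1}(D_n\setminus Y_n)$. By induction,
$f^n$ maps each component $U$ of $D_n$ biholomorphically onto $D$. Therefore
\[
m\bigl(U\cap\{\rho_n\leq\theta^n\}\bigr)\leq\theta^n\int_U|(f^n)^*q|=\theta^n .
\]
The set $Y_n$ has at most $\card S$ components, and it is empty for $n<N$ by the choice of $F$.
Almost surely, $x_n\in D_n$ unless $x_k\in Y_k$ for some $k<n$. So for every $n$,
\[
m(D_n)=\prob(x_n\in D_n)\;\geq\;\prob(G)-\sum_{k\geq N}m\bigl(Y_k\cap\{\rho_k\leq\theta^k\}\bigr)
\;\geq\;\delta .
\]

\smallskip
\emph{They produce a holomorphic differential.} By \eqref{eq:rho},
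\[
(f^n)_*(\one_{D_n}q)=\lambda_nq,\qquad\text{where}\quad 0\leq\lambda_n\leq1
\quad\text{and}\quad\int\lambda_n\,dm=m(D_n)\geq\delta .
\]
The set $D_n$ avoids $A$. So by Lemma \ref{lem:push}, $\lambda_nq$ is atomic on $D$, and the norms
of its residues add up to at most $\varepsilon_n(q)$. This tends to $0$ by \eqref{eq:eps}. Let
$\lambda$ be a weak-$*$ limit of a subsequence of $(\lambda_n)$ in $L^\infty(m)$. By Weyl's lemma,
$\lambda q$ is holomorphic on $D$. It is not identically zero, since $\int\lambda\,dm\geq\delta$.

\smallskip
\emph{The point $x$ is not a pole.} In a coordinate centered at $x$, write $q=g\,dz^2$,
$\lambda q=h\,dz^2$ and $\res_xq=a\,dz$. Since $D$ is connected, the zeros of $h$ are isolated, and
$g/h=1/\lambda>0$ almost everywhere. Suppose that $a\neq0$. The meromorphic function $a/(zh)$ has a
pole at $0$, so its real part is negative on asymptotically half of the disk $\{|z|<r\}$. On that
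part,
\[
\Bigl|g-\frac az\Bigr|=|h|\,\Bigl|\frac gh-\frac a{zh}\Bigr|\geq\frac{|a|}{|z|}\geq\frac{|a|}r .
\]
Hence $\int_{|z|<r}|g-a/z|\geq|a|\,r$ for small $r$. This contradicts Lemma \ref{lem:local} with
$\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
By Propositions \ref{prop:inj} and \ref{prop:noninj}, $q$ is meromorphic. This case is the
classical infinitesimal rigidity of Thurston and Epstein \cite{DH,Eps}, and we recall the argument.

The function $\rho=q/f^*q$ is meromorphic and real, so it is a positive constant on a component
$W_0$ of $W$. The degree of $f$ on $W_0$ equals $\int_{W_0}|f^*q|=m(W_0)/\rho$, which is finite.
Thus $W_0\setminus f^{-1}(S)$ is a finite covering of $X\setminus S$, hence a compact surface with
finitely many punctures. Its inclusion in $X$ is injective, so it extends across the punctures to
an isomorphism onto $X$. Then $X\setminus W$ is finite and $f$ extends holomorphically to $X$.
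Since $f$ has no removable singularity, $W=X$, and $f^*q=(\deg f)\,q$.

A non-exceptional self-map of $X$ is a rational map of degree $d\geq2$. But a rational map of
degree $d\geq2$ that satisfies $f^*q=d\,q$ for a non-zero integrable meromorphic $q$ is a flexible
Latt\`es map \cite{DH}. This is the desired contradiction.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

By Lemma \ref{lem:E} and Theorem \ref{th:rigid}, $\nabla_fE$ is a subspace of $Q(B)$ of dimension
$\dim Q(A)+s^*(f)$. By \eqref{eq:dual}, every $\mu\in\belf$ annihilates it. So integration defines
a linear map
\[
\belf\longrightarrow\bigl(Q(B)/\nabla_fE\bigr)^* .
\]
By Proposition \ref{prop:trivial}, its kernel is contained in the kernel of $D\Pi(0)$. Since
$D\Pi(0)$ is surjective by (E1),
\begin{align*}
\dim\teich(f)&\leq\dim Q(B)-\dim Q(A)-s^*(f)\\
&=\card(B\setminus A)-s^*(f)\;=\;\card S(f)-p^*(f)-s^*(f).
\end{align*}
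The second inequality of Theorem A holds because $p(f)\leq p^*(f)$ and $s(f)\leq s^*(f)$. \qed

\end{document}
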